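\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wdt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Stability Theorem for Coupled Jump Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Nguyen, Nguyen, Nguyen, and Yin on the exponential stability in probability of one component of a fully coupled jump diffusion. We steer a solution of the boundary equation toward the coupled system, and need only that the cost of steering be bounded in probability. One second-moment estimate, one change of measure, and one supermartingale then prove the theorem for Lipschitz drift bounds, the case treated by the original proof. A separate section covers measurable drift bounds, which the original statement also allows. The result holds uniformly over bounded sets of initial values of the interacting component.
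\end{abstract}

\section{Introduction}\label{sec:int}

In many random systems, one component is expected to die out while another keeps fluctuating. An infection in a susceptible population and a tracking error in a noisy network are two examples. Once the first component vanishes, the second obeys a closed equation, called the boundary equation. Can stability be decided from the invariant measure of that equation alone? The difficulty is feedback. The small component perturbs the dynamics of the other one, including its diffusion coefficient, so the ergodic theorem does not apply directly.

Lyapunov criteria for jump diffusions were given in \cite{Wee}, and for their regime-switching versions in \cite{CWZZ,YX}. Nguyen, Nguyen, Nguyen, and Yin \cite[Theorem 2.1]{NNNY} answered the question above for fully coupled systems with a nondegenerate interacting component. General extinction criteria, building on \cite{Ben}, have since appeared in \cite{FS,NN}. They require control at infinity away from the boundary, through a proper Lyapunov function or a drift bound that is positive outside a compact set. No such hypothesis is made in \cite{NNNY}, so these criteria do not contain its theorem.

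The system under study is
\begin{equation}\label{sys}
dX_i(t)=b_i(Z(t))\,dt+\sigma_i(Z(t))\,dW_i(t)+\int\gamma_i(Z(t-),\phi)\,\wdt N_i(dt,d\phi),\qquad i=1,2,
\end{equation}
where $Z=(X_1,X_2)$ takes values in $\R^{\ell_1}\times\R^{\ell_2}$. The standard Brownian motions $W_i$ and the Poisson random measures $N_i$ on $[0,\infty)\times(\R^{n_i}\setminus\{0\})$ are independent, and $\wdt N_i=N_i-dt\,\nu_i(d\phi)$. The coefficients $b_2,\sigma_2,\gamma_2$ vanish when $x_2=0$, so $0$ is absorbing for $X_2$. The boundary equation is
\begin{equation}\label{bdry}
dY^0(t)=b_1(Y^0(t),0)\,dt+\sigma_1(Y^0(t),0)\,dW_1(t)+\int\gamma_1(Y^0(t-),0,\phi)\,\wdt N_1(dt,d\phi).
\end{equation}

The proof in \cite{NNNY} adds a drift that pulls the coupled system toward $Y^0$. It proves stability of the modified system and then removes the drift with a Girsanov density close to one. This requires the two processes to start close together, and the ergodic theorem to hold from a prescribed point. The proof also rests on a pathwise exponential estimate, obtained from fourth moments and the inequalities of Kunita and Burkholder--Davis--Gundy.

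We pull in the opposite direction and leave \eqref{sys} unchanged. The only event that has to pass through the change of measure is then a bad one: an ergodic sum of $Y^0$ falls below $-M$. Its probability tends to zero as $M\to\infty$, so a \emph{bounded} Girsanov cost suffices. Consequently $Y^0$ may start at any one point where Birkhoff's theorem holds, however far from $X_1(0)$. The only coupling estimate left is a bound on the expected time integral of the squared distance. No pathwise coupling estimate, higher moment, or separate treatment of an initial time interval is needed.

The ingredients have earlier sources. The stopping time $\tau$ below and the linear feedback drift are taken from \cite{NNNY}. Transferring ergodic averages through a control of finite cost is the principle of asymptotic, or generalized, coupling \cite{HMS,KS,BKS}. H\"older's inequality is applied to a Girsanov density in the same way in \cite{ATW}, and the passage from a logarithmic Lyapunov function to a small power is classical \cite{Kha}. What we add is the combination just described, and the treatment of measurable drift bounds.

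Section \ref{sec:main} states the theorem and proves it for Lipschitz drift bounds. That section replaces the whole of the original proof. Section \ref{sec:borel} removes the Lipschitz condition, and Section \ref{sec:con} concludes. All comparisons refer to the arXiv text of \cite{NNNY}.

\section{Stability of Coupled Jump Diffusions}\label{sec:main}

We write $z=(x_1,x_2)$, use $\PP_z$ and $\E_z$ when $Z(0)=z$, and put $\mu(g)=\int g\,d\mu$ and $\ln^+r=(\ln r)\vee0$. The generator of \eqref{sys} is $\op=\op_1+\op_2$, where
\[
\op_iF(z)=b_i^\top\partial_{x_i}F+\tfrac12\tr\big(\sigma_i\sigma_i^\top\partial^2_{x_i}F\big)
+\int\big[F(z+\gamma_i)-F(z)-\gamma_i^\top\partial_{x_i}F\big]\nu_i(d\phi).
\]
Here $z+\gamma_i$ means that $\gamma_i(z,\phi)$ is added to the $i$th component. All functions are Borel measurable.

\begin{asp}\label{asp1}
There are $K_1,K_2>0$ such that, for $i=1,2$ and all $z,z'$,
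\begin{gather*}
|b_i(z)-b_i(z')|^2+|\sigma_i(z)-\sigma_i(z')|^2+\int|\gamma_i(z,\phi)-\gamma_i(z',\phi)|^2\nu_i(d\phi)\le K_1|z-z'|^2,\\
\int|\gamma_i(z,\phi)|^2\nu_i(d\phi)\le K_2(1+|z|^2).
\end{gather*}
\end{asp}

\begin{asp}\label{asp2}
There are positive constants $K_3,K_4,K_5,m_0,\alpha_0,\Delta_0$ with the following properties.
\begin{itemize}
\item[(i)] There are functions $V_0,V_1\ge0$ on $\R^{\ell_1}$, with $V_0$ of class $C^2$, such that
\[
\op V_0(x_1,0)\le K_3-K_4V_1(x_1).
\]
\item[(ii)] There is a function $U:\R^{\ell_2}\setminus\{0\}\to\R$, of class $C^2$ on $\{0<|x|<\Delta_0\}$, such that
\begin{equation}\label{U}
\lim_{x\to0}U(x)=\infty,\qquad U(x)-U(x')\le m_0\ln^+\frac{|x'|}{|x|}\quad(x,x'\ne0).
\end{equation}
Put $U(0)=\infty$ and $H(z,\phi)=U(x_2+\gamma_2(z,\phi))-U(x_2)$. There are functions $f_1$ and $f_2\ge0$ on $\R^{\ell_1}$, with $|f_1|+f_2\le K_5V_1$, such that for $0<|x_2|<\Delta_0$,
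\begin{gather}
\op U(z)\ge f_1(x_1),\label{drift}\\
|\nabla U(x_2)^\top\sigma_2(z)|^2+\int e^{\alpha_0|H(z,\phi)|}\nu_2(d\phi)\le f_2(x_1).\label{noise}
\end{gather}
\item[(iii)] Equation \eqref{bdry} has a unique invariant probability measure $\mu^*$, and $\Lambda_1:=\mu^*(f_1)>0$.
\end{itemize}
\end{asp}

\begin{asp}\label{asp3}
For $|x_2|\le\Delta_0$, the matrix $\sigma_1(z)$ has a right inverse of norm at most $c_\sigma<\infty$.
\end{asp}

We use the right inverse of least norm, $\sigma_1^{-1}=\sigma_1^\top(\sigma_1\sigma_1^\top)^{-1}$, which is continuous. Note also that \eqref{U} makes $U$ a nonincreasing function of $|x|$, and that \eqref{noise} makes $\nu_2$ finite.

\begin{rem}\label{rem:hyp}
These are the hypotheses of \cite{NNNY}, with two misprints corrected and some conditions omitted.
\begin{itemize}
\item[(a)] There, \eqref{U} is printed with $\ln$ in place of $\ln^+$, and $U\ge0$ is required. Exchanging $x$ and $x'$ would force $U=\text{const}-m_0\ln|x|$, which is not nonnegative. Our condition is weaker. It admits both this function and the choice $(-\ln|x|)\vee0$ proposed in \cite{NNNY}.
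\item[(b)] There, the integrand in \eqref{noise} is printed as $e^{-\alpha_0H_+}$, but the proofs of Lemmas 2.2 and 2.4 use $e^{\alpha_0|H|}$. Example \ref{ex} shows that the theorem is false with the printed integrand.
\item[(c)] We do not need smoothness of $b_i$, Lipschitz continuity of $f_2$, or the remaining conditions of \cite[Assumption 2.3]{NNNY}. Lipschitz continuity of $f_1$ is not among the stated hypotheses of \cite{NNNY}, but its proof uses it from Lemma 2.4 on.
\end{itemize}
\end{rem}

\begin{thm}\label{thm}
Let Assumptions \ref{asp1}--\ref{asp3} hold, and let $0<\gamma_0<\Lambda_1/m_0$. For all $R,\eps>0$ there is $\theta>0$ such that, whenever $|x_1|\le R$ and $|x_2|\le\theta$,
\[
\PP_z\Big\{\liminf_{t\to\infty}\frac{U(X_2(t))}t\ge m_0\gamma_0\ \text{ and }\ \limsup_{t\to\infty}\frac{\ln|X_2(t)|}t\le-\gamma_0\Big\}\ge1-\eps.
\]
\end{thm}

Theorem 2.1 of \cite{NNNY} is this assertion for initial values near a given point $(\bar x_1,0)$. It follows by taking $R=|\bar x_1|+1$.

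\begin{exam}\label{ex}
This example serves only to justify Remark \ref{rem:hyp}(b). Let $X_1$ be an Ornstein--Uhlenbeck process, let $\ell_2=1$, and let $\nu_2$ be Lebesgue measure on $(0,1)$. Take a smooth $\beta$ with $\1_{[1,2]}\le\beta\le\1_{[1/2,3]}$, and set
\[
b_2=x_2/2,\qquad\sigma_2=0,\qquad\gamma_2=-x_2(1-e^{-1/\phi})\beta(|x_2|/\phi),\qquad U(x)=(-\ln|x|)\vee0.
\]
The coefficients are Lipschitz, uniformly in $\phi$. For $0<|x_2|\le1/25$ we have $H\ge0$, and $H=1/\phi$ on $[|x_2|/2,|x_2|]$. Hence $\op U\ge-\frac12+\ln2-2|x_2|>\frac1{10}$. With the printed integrand, all hypotheses hold for $f_1=\frac1{10}$ and $f_2=V_0=V_1=1$.

Now start at any $x_2>0$. Between jumps, $\dot X_2\ge X_2/2$. The rate of nonzero jumps is at most $2X_2\1_{\{X_2\le3\}}$, so its integral along the path without jumps is at most $12$. Thus $X_2(t)\to\infty$ with probability at least $e^{-12}$, however small $x_2$ is.
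\end{exam}

Besides It\^o's formula and the basic theory of equations with Lipschitz coefficients, we use three standard results.
\begin{itemize}
\item \emph{Ergodic theorem} \cite[Chapter 3]{DZ}. A unique invariant probability measure is ergodic. Hence, for $g\in L^1(\mu^*)$ and $\mu^*$-almost every initial point, $t^{-1}\int_0^tg(Y^0(s))\,ds\to\mu^*(g)$ almost surely.
\item \emph{Girsanov's theorem} \cite[Section III.3]{JS}. Let $v$ be progressively measurable, with $\int_0^\infty|v|^2dt$ bounded by a constant. Then $\rho=\exp(-\int_0^\infty v^\top dW_1-\frac12\int_0^\infty|v|^2dt)$ has mean one. Under $d\Q=\rho\,d\PP$, the pair $(W_1+\int_0^\cdot v\,dt,\,N_1)$ is again a Brownian motion and an independent Poisson random measure with intensity $dt\,\nu_1(d\phi)$.
\item \emph{Maximal inequality.} A nonnegative right-continuous local supermartingale started at $1$ ever exceeds $r$ with probability at most $1/r$.
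\end{itemize}

Fix $R$ and $\gamma_0$, and put
\[
\Delta=\Delta_0/2,\qquad\tau=\inf\{t\ge0:|X_2(t)|>\Delta e^{-\gamma_0t}\}.
\]
The case $x_2=0$ is trivial, so we consider initial points with $|x_1|\le R$ and $0<|x_2|\le\Delta$. Call a random variable $\xi$ \emph{tight} if $\PP_z\{\xi>M\}\to0$ as $M\to\infty$, uniformly over these points. For two processes, write
\[
A(t)\preceq B(t)\qquad\text{if}\qquad\sup_{t\le\tau}\,[A(t)-B(t)]\ \text{ is tight},
\]
the supremum being over finite times. Sums of tight variables are tight, so $\preceq$ is transitive. Our aim is
\begin{equation}\label{goal}
m_0\gamma_0t\preceq U(X_2(t))-U(x_2).
\end{equation}
Lemma \ref{lm:int} checks integrability. Lemmas \ref{lm:erg} and \ref{lm:sup} then compare the two sides of \eqref{goal} with a time integral along $X_1$.

\begin{lm}\label{lm:int}
The functions $f_1$ and $f_2$ belong to $L^1(\mu^*)$.
\end{lm}

\begin{proof}
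It\^o's formula and localization give $K_4\E\int_0^tV_1(Y^0(s))\,ds\le V_0(y)+K_3t$ when $Y^0(0)=y$. By invariance,
\[
\mu^*(V_1\wedge n)\le\mu^*\Big(n\wedge\frac{V_0/t+K_3}{K_4}\Big).
\]
Letting $t\to\infty$ and then $n\to\infty$ gives $\mu^*(V_1)\le K_3/K_4$.
\end{proof}

\begin{lm}\label{lm:erg}
If $g\in L^1(\mu^*)$ is Lipschitz and $c<\mu^*(g)$, then $ct\preceq\int_0^tg(X_1(s))\,ds$.
\end{lm}

\begin{proof}
Choose $\eta>0$ with $c+\eta<\mu^*(g)$. By the ergodic theorem there is a point $y$ such that, for $Y^0(0)=y$,
\[
S^0:=\sup_{t\ge0}\int_0^t\big[c+\eta-g(Y^0(s))\big]ds<\infty\quad\text{a.s.}
\]
Put $\lambda=K_1+1$. Let $Y$ start at $y$ and solve \eqref{bdry} with the extra drift $\lambda(X_1-Y)\,dt$. Set
\[
D=X_1-Y,\qquad I=\int_0^\tau|D(s)|^2ds,\qquad S=\sup_{t\le\tau}\int_0^t\big[c+\eta-g(Y(s))\big]ds.
\]
If $L$ is a Lipschitz constant of $g$, then $g(Y)-g(X_1)\le L|D|\le\eta+L^2|D|^2/(4\eta)$. Therefore
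\[
ct-\int_0^tg(X_1(s))\,ds\le S+\frac{L^2}{4\eta}\,I\qquad(t\le\tau),
\]
and it suffices to show that $I$ and $S$ are tight.

By It\^o's formula and Assumption \ref{asp1}, the drift of $|D|^2$ is at most
\[
|D|^2+K_1(|D|^2+|X_2|^2)-2\lambda|D|^2=-\lambda|D|^2+K_1|X_2|^2.
\]
Since $|X_2(t)|\le\Delta e^{-\gamma_0t}$ for $t<\tau$ and $\lambda\ge1$, localization gives
\begin{equation}\label{energy}
\E_zI\le C_1:=(R+|y|)^2+K_1\Delta^2/(2\gamma_0).
\end{equation}
Thus $I$ is tight.

Next fix $k>0$, and let
\[
\kappa=\inf\Big\{t:\int_0^t|D|^2ds\ge k\Big\},\qquad v(t)=\lambda\sigma_1^{-1}(Y(t),0)D(t)\1_{\{t\le\kappa\}}.
\]
Then $\int_0^\infty|v|^2dt\le a:=\lambda^2c_\sigma^2k$. Let $\rho$ and $\Q$ be as in Girsanov's theorem. The variable $\rho^{-1}$ is $\exp(\int_0^\infty|v|^2dt)$ times the density associated with $-v$, so $\E_z\rho^{-1}\le e^a$.

Up to time $\kappa$, the process $Y$ solves \eqref{bdry} driven by $W_1+\int_0^\cdot v\,dt$ and $N_1$. By pathwise uniqueness, it agrees up to $\kappa$ with a process whose law under $\Q$ is that of $Y^0$. On the event $E=\{S>M,\ I<k\}$ we have $\tau\le\kappa$, so $\Q(E)\le\PP\{S^0>M\}$. The Cauchy--Schwarz inequality gives $\PP_z(E)^2\le\Q(E)\,\E_z\rho^{-1}$. Together with \eqref{energy}, this yields
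\begin{equation}\label{key}
\PP_z\{S>M\}\le\frac{C_1}k+e^{a/2}\,\PP\{S^0>M\}^{1/2}.
\end{equation}
The right side does not depend on $z$. Let $M\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{lm}\label{lm:sup}
For $0<\alpha\le\alpha_0$, put $V=e^{-\alpha U}$ and $g_\alpha=f_1-\alpha(1+\alpha_0^{-2})f_2$. Then
\begin{equation}\label{LV}
\op V(z)\le-\alpha g_\alpha(x_1)V(x_2)\qquad(0<|x_2|\le\Delta).
\end{equation}
If $g_\alpha$ is locally bounded, then $\int_0^tg_\alpha(X_1(s))\,ds\preceq U(X_2(t))-U(x_2)$.
\end{lm}

\begin{proof}
The chain rule gives
\[
\frac{\op V}V=-\alpha\op U+\frac{\alpha^2}2|\nabla U^\top\sigma_2|^2+\int\big(e^{-\alpha H}-1+\alpha H\big)\nu_2(d\phi).
\]
Comparing power series shows that the integrand is at most $(\alpha/\alpha_0)^2e^{\alpha_0|H|}$. So \eqref{LV} follows from \eqref{drift} and \eqref{noise}.

Let $\zeta_n=\inf\{t:|X_2(t)|<1/n\}$. By It\^o's formula and \eqref{LV}, the process
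\[
\frac{V(X_2(t))}{V(x_2)}\exp\Big(\alpha\int_0^tg_\alpha(X_1(s))\,ds\Big),
\]
stopped at $\tau\wedge\zeta_n$, is a nonnegative local supermartingale. If $\lim_n\zeta_n$ is finite, then $X_2$ or its left limit vanishes at that time. From then on $X_2=0$, and the displayed process is zero. The maximal inequality therefore gives, as $n\to\infty$,
\[
\PP_z\Big\{\sup_{t\le\tau}\Big[\int_0^tg_\alpha(X_1(s))\,ds-U(X_2(t))+U(x_2)\Big]>M\Big\}\le e^{-\alpha M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lm:int}, we can fix $0<\alpha\le\alpha_0\wedge m_0^{-1}$ with $\mu^*(g_\alpha)>m_0\gamma_0$. If $f_1$ and $f_2$ are Lipschitz, Lemmas \ref{lm:erg} and \ref{lm:sup} give
\[
m_0\gamma_0t\preceq\int_0^tg_\alpha(X_1(s))\,ds\preceq U(X_2(t))-U(x_2),
\]
which is \eqref{goal}. For measurable $f_1$ and $f_2$, \eqref{goal} is proved in Section \ref{sec:borel}.

By \eqref{goal} there is $M$, independent of $z$, such that with probability at least $1-\eps$,
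\begin{equation}\label{good}
U(X_2(t))\ge U(x_2)-M+m_0\gamma_0t\qquad\text{for all finite }t\le\tau.
\end{equation}
Let $u_\Delta$ be the value of $U$ on the sphere of radius $\Delta$. Choose $\theta\le\Delta$ so that $U(x_2)>u_\Delta+M$ whenever $|x_2|\le\theta$. If $\tau<\infty$, then $|X_2(\tau)|\ge\Delta e^{-\gamma_0\tau}$ by right continuity, and \eqref{U} gives $U(X_2(\tau))\le u_\Delta+m_0\gamma_0\tau$. This contradicts \eqref{good}. Hence $\tau=\infty$ on the event \eqref{good}. The first limit now follows from \eqref{good}, and the second from the definition of $\tau$.
\end{proof}

\section{Measurable Drift Bounds}\label{sec:borel}

We now prove \eqref{goal} without assuming that $f_1$ and $f_2$ are continuous. This case lies beyond the proof in \cite{NNNY}. Lemma \ref{lm:trunc} replaces $g_\alpha$ by a bounded function. Lemma \ref{lm:occ} then lets us replace that function by a Lipschitz one. We keep the value of $\alpha$ fixed above, and write $C$ for constants that may change from line to line.

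\begin{lm}\label{lm:trunc}
There is a bounded function $G$ on $\R^{\ell_1}$, constant outside a ball, such that $\mu^*(G)>m_0\gamma_0$ and $\int_0^tG(X_1(s))\,ds\preceq U(X_2(t))-U(x_2)$.
\end{lm}

\begin{proof}
Since $V_0$ is nonnegative and $C^2$, for $x$ in a fixed ball and all $w$ we have
\[
V_0(x+w)-V_0(x)-w^\top\nabla V_0(x)\ge-C|w|^2.
\]
Hence $\op V_0(\cdot,0)$ is locally bounded below, so $V_1$ and $g_\alpha$ are locally bounded. It remains to modify $V=e^{-\alpha U}$ for large $x_1$.

By \eqref{U} and $\alpha m_0\le1$, we have $V(x')\le V(x)(1\vee|x'|/|x|)$. Take a smooth probability density $\psi$ supported in $(1,2)$, and put $\wdt V(x)=\int V(sx)\psi(s)\,ds$. Then $V\le\wdt V\le2V$. Since $V$ is radial, the substitution $r=s|x|$ moves all derivatives onto the kernel and gives
\[
|x||\nabla\wdt V(x)|+|x|^2|\nabla^2\wdt V(x)|\le CV(x).
\]
Moreover, $\nu_2$ is finite and $|b_2|^2+|\sigma_2|^2+\int|\gamma_2|^2d\nu_2\le K_1|x_2|^2$. These bounds give $\op\wdt V\le CV$, uniformly in $x_1$.

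Let $\chi$ be smooth with $\1_{\{|x|\le1\}}\le\chi\le\1_{\{|x|\le2\}}$. For $n\ge1$, put $\chi_n(x_1)=\chi(x_1/n)$ and $e_n(x_1)=1\wedge\frac{1+|x_1|}n$. Then $|\op\chi_n|\le Ce_n$ for $|x_2|\le\Delta$, with $C$ independent of $n$. For $|x_1|\le3n$ this follows from Taylor's formula and linear growth. For $|x_1|>3n$, we have $0\le\op\chi_n\le\nu_1\{|\gamma_1|\ge|x_1|/3\}\le C$.

The function $\Phi=\chi_nV+(1-\chi_n)\wdt V$ satisfies $V\le\Phi\le2V$, and it equals $V$ when $|x_1|\le n$. By \eqref{LV}, for $0<|x_2|\le\Delta$,
\[
\op\Phi=\chi_n\op V+(1-\chi_n)\op\wdt V+(V-\wdt V)\op\chi_n\le-\alpha G_n\Phi,
\]
where
\[
G_n=g_\alpha\1_{\{|x_1|\le n\}}-|g_\alpha|\1_{\{n<|x_1|\le2n\}}-Ce_n.
\]
Each $G_n$ is bounded, and constant for $|x_1|>2n$. By dominated convergence, $\mu^*(G_n)\to\mu^*(g_\alpha)$. Take $G=G_n$ with $n$ large, and apply the supermartingale argument of Lemma \ref{lm:sup} to $\Phi$ in place of $V$. The factor $2$ only changes $M$ by $\alpha^{-1}\ln2$.
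\end{proof}

The next lemma is an occupation estimate of Krylov type. We prove it by the one-step Euler method of Fournier and Printems \cite{FP}; see also \cite{Rom}. Let $\tau_0=\inf\{t:|X_2(t)|>\Delta\}$, so that $\tau\le\tau_0$.

\begin{lm}\label{lm:occ}
For every closed ball $B\subset\R^{\ell_1}$ there is $C$ such that, for all functions $0\le h\le\1_B$, all $u\in(0,1)$, and all $z\in\R^{\ell_1}\times\R^{\ell_2}$,
\[
\E_z\int_0^{1\wedge\tau_0}h(X_1(t))\,dt\le Cu^{1/4}+u^{-\ell_1/2}\int h(x)\,dx.
\]
\end{lm}

\begin{proof}
By the strong Markov property at the entrance time of $X_1$ into $B$, we may assume that $x_1\in B$ and $|x_2|\le\Delta$. Replace $\sigma_1(x_1,x_2)$ by $\sigma_1(x_1,\pi x_2)$, where $\pi$ is the projection onto the ball of radius $\Delta$. This changes nothing before $\tau_0$, and it gives $\sigma_1\sigma_1^\top\ge c_\sigma^{-2}\mathrm{Id}$ everywhere.

For $0<\delta\le t\le1$, let $\xi$ be the value at time $t$ obtained from $X_1(t-\delta)$ by freezing all three coefficients at $Z(t-\delta)$. Then
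\[
\E_z|X_1(t)-\xi|^2\le C\int_{t-\delta}^t\E_z|Z(r)-Z(t-\delta)|^2dr\le C\delta^2.
\]
Given $N_1$ and the past up to $t-\delta$, the variable $\xi$ is Gaussian with covariance at least $\delta c_\sigma^{-2}\mathrm{Id}$.

Let $T_s$ be convolution with the centered Gaussian law of covariance $s\,\mathrm{Id}$. For a continuous function $0\le h\le1$, put $h_s=\partial_sT_sh$. Differentiating the kernel gives $\|h_s\|_\infty\le C/s$ and $\|\nabla h_s\|_\infty\le Cs^{-3/2}$. Since $T_rh_s=h_{r+s}$, we get $|\E_zh_s(\xi)|\le C/\delta$. Choosing $\delta=s^{3/4}$ gives
\[
|\E_zh_s(X_1(t))|\le C\big(\delta^{-1}+\delta s^{-3/2}\big)\le Cs^{-3/4}\qquad(s^{3/4}\le t).
\]
Integrating over $s\in(0,u)$, we obtain for $u^{3/4}\le t\le1$ that
\[
\E_zh(X_1(t))\le Cu^{1/4}+\|T_uh\|_\infty\le Cu^{1/4}+u^{-\ell_1/2}\int h(x)\,dx.
\]
The bound extends to Borel $h$ by approximation in $L^1$ of the sum of Lebesgue measure and the law of $X_1(t)$. Now integrate in $t$. The times $t<u^{3/4}$ contribute at most $u^{3/4}$.
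\end{proof}

\begin{proof}[Proof of \eqref{goal} in general]
Take $G$ from Lemma \ref{lm:trunc}, with $|G|\le A$, and choose $\eta>0$ with $\mu^*(G)>m_0\gamma_0+\eta$. Approximate $G$ in $L^1(dx+\mu^*)$ by Lipschitz functions $g$ that satisfy $|g|\le A$ and equal $G$ outside a fixed ball. Put $h=|g-G|$. Apply Lemma \ref{lm:occ} to $h/(2A)$, first choosing $u$ small and then $g$ close to $G$. We obtain $g$ with $\mu^*(g)>m_0\gamma_0+\eta$ and, for every $z$,
\[
\E_z\exp\Big(\int_0^{1\wedge\tau_0}h(X_1(s))\,ds\Big)\le1+e^{2A}\,\E_z\int_0^{1\wedge\tau_0}h(X_1(s))\,ds\le e^\eta.
\]
By the Markov property, $\exp\big(\int_0^{j\wedge\tau_0}h(X_1(s))\,ds-\eta j\big)$, $j=0,1,\dots$, is a supermartingale. The maximal inequality, applied with $j=\lceil t\rceil$, gives $\int_0^th(X_1(s))\,ds\preceq\eta t$. Combining this with Lemmas \ref{lm:erg} and \ref{lm:trunc}, we conclude that
\[
m_0\gamma_0t\preceq\int_0^tg(X_1(s))\,ds-\eta t\preceq\int_0^tG(X_1(s))\,ds\preceq U(X_2(t))-U(x_2).\qedhere
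\]
\end{proof}

\section{Conclusion}\label{sec:con}

The stability theorem of \cite{NNNY} reduces to two comparisons that hold until $X_2$ leaves an exponentially shrinking ball. A supermartingale bounds $U(X_2)$ below by a time integral along $X_1$. The estimates \eqref{energy} and \eqref{key} bound that integral below by a linear function of time. Because the cost of the coupling need not be small, the result is uniform for $X_1(0)$ in bounded sets. The argument relies on the nondegeneracy of $\sigma_1$, and it leaves open which weaker controllability conditions could take its place.

\end{document}
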